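\documentclass[11pt,a4paper,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\area}{{\rm area}}
\newcommand{\dias}{{\rm dias}}
\newcommand{\sys}{{\rm sys}}
\newcommand{\scg}{{\rm scg}}
\newcommand{\length}{{\rm length}}
\newcommand{\cf}{{\it cf.}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Calabi-Croke sphere and three homotheties]{Local extremality of the Calabi-Croke sphere through three homotheties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

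\begin{abstract}
F.~Balacheff and S.~Sabourau showed that the double of a flat equilateral triangle locally maximizes the diastole among singular Riemannian spheres of the same area.
We give a short proof of this theorem in an explicit $C^1$-neighborhood.
The sweep-out is obtained by cutting any short noncontractible loop of a covering torus into two arcs and applying Euclidean homotheties with three different centers.
No curve shortening process is needed.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of C.~Croke~\cite{cro88}, the length $\scg(S^2)$ of a shortest nontrivial closed geodesic on a Riemannian two-sphere is at most a universal multiple of $\sqrt{\area(S^2)}$.
The conjectured extremal surface is the \emph{Calabi-Croke sphere}~$(S^2,g_0)$, the double of a flat equilateral triangle of side one.
It has area~$\frac{\sqrt3}{2}$ and is flat away from its three \emph{vertices} $x_1$, $x_2$,~$x_3$, where the total angle is~$\frac{2\pi}{3}$.

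A local form of the conjecture was proved by F.~Balacheff~\cite{bal}, and then by S.~Sabourau~\cite{sab10} with another method.
Both bound the diastole $\dias_{\ZZ}(S^2)$, a minimax value over the one-cycle space which dominates~$\scg(S^2)$, \cf~Section~\ref{sec:dias}.
Our purpose is to give a simpler proof of their result. \\

For a Riemannian metric~$g$ of class~$C^1$ on $S^2 \setminus \{x_1,x_2,x_3\}$, set
$$
\|g-g_0\|_{C^1} = \sup \, \max \big\{ |(g-g_0)(\xi,\xi)|, \, |(\nabla_{\zeta}\, g)(\xi,\xi)| \big\},
$$
where $\nabla$ is the flat connection of~$g_0$ and the supremum is over all pairs of $g_0$-unit vectors $\xi$,~$\zeta$ at a common point.

\begin{theorem} \label{theo:main}
If $\|g-g_0\|_{C^1} < \frac12$, then
\begin{equation} \label{eq:main}
\area(S^2,g) \geq \frac{1}{2\sqrt3} \, \dias_{\ZZ}(S^2,g)^2,
\end{equation}
and equality holds exactly when $(S^2,g)$ is homothetic to~$(S^2,g_0)$.
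\end{theorem}

This contains~\cite[Theorem~1.1]{sab10}, where $g$ ranges over an unspecified neighborhood of~$g_0$ in the uniform smooth topology.
The variants for Finsler metrics and for the Lipschitz distance also discussed in~\cite{sab10} are not considered here. \\

Let us describe what we borrow.
The two earlier proofs start from a triple ramified cover $\T^2 \to S^2$, first applied to this problem in~\cite{sab01}.
F.~Balacheff works with metrics conformal to~$g_0$.
He finds a short $g_0$-geodesic by averaging, shrinks it to the vertices through explicit polygonal curves, and compares lengths using Stokes' formula.
S.~Sabourau shows that the diastole of the sphere is at most the systole of the torus, and then applies C.~Loewner's inequality.
To do so, he determines the shape of the projection of a systolic loop, rules out short closed geodesics in the universal cover by perturbing the geodesic flow, and runs an equivariant curve shortening process in convex domains.
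Both arguments treat the loops through a vertex separately.

We keep S.~Sabourau's reduction to C.~Loewner's inequality.
Our sweep-outs are modeled on those of F.~Balacheff, and the cut-and-paste along a figure-eight behind them already appears in the work of E.~Calabi and J.~Cao~\cite{CC92}.
The new point is that the construction applies to \emph{every} short noncontractible loop of the torus.
The loop need not be geodesic or simple, it may pass through ramification points, and the domains it bounds on the sphere play no role.
This comes from two observations:
\begin{enumerate}
\item on a Euclidean disk of radius two, the homotheties contracting toward the center do not increase $g$-lengths;
\item a noncontractible loop meets its image under the deck transformation, and so splits into two arcs which close up on the sphere.
\end{enumerate}

Sections~\ref{sec:dias} and~\ref{sec:cover} fix the notation.
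The two observations are proved in Sections~\ref{sec:hom} and~\ref{sec:sys}, and the theorem is deduced in Section~\ref{sec:proof}.
The last section checks the known value of the diastole of~$g_0$, which only serves to see that $g_0$ achieves equality.

\section{Sweep-outs by one-cycles} \label{sec:dias}

Chains have integer coefficients and are regarded as currents, with mass denoted by~$\M$, \cf~\cite[Section~2]{BS}.
The space~$\ZZ_1(S^2)$ of one-cycles carries the flat topology.
F.~Almgren~\cite{alm} constructed an isomorphism
$$
\pi_1(\ZZ_1(S^2),\{0\}) \longrightarrow H_2(S^2;\Z) \simeq \Z
$$
by subdividing a loop of cycles finely and adding up small fillings of the consecutive differences.
A \emph{sweep-out} is a loop~$(z_t)$ based at~$0$ which represents a generator, and
$$
\dias_{\ZZ}(S^2) = \inf \big\{ \sup_t \M(z_t) \mid (z_t) \text{ is a sweep-out} \big\}.
$$
In particular, if $(A_t)$ is a path of two-chains from~$0$ to the fundamental cycle~$[S^2]$ which is continuous for the mass norm, then $(\partial A_t)$ is a sweep-out, since the fillings $A_{t_{i+1}}-A_{t_i}$ add up to~$[S^2]$.

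\section{The sphere and the torus as quotients of the plane} \label{sec:cover}

Let $\omega=e^{2\pi i/3}$ and let $V=\Z+\Z\omega$ be the vertex set of the tiling of~$\C$ by unit equilateral triangles.
Put
$$
\Lambda = (1-\omega)V = (1-\omega^2)V.
$$
A nonzero vector of~$\Lambda$ has modulus $\sqrt3$ or at least~$3$.
Let $G$ be the group of the maps $z \mapsto \omega^k z+\mu$ with $k \in \Z$ and $\mu \in \Lambda$.
Its elements with linear part~$\omega$ are the rotations
$$
R_a(z) = \omega z + (1-\omega)a
$$
with center $a \in V$, and those with linear part~$\omega^2$ are their inverses.

Two adjacent triangles of the tiling form a fundamental domain of~$G$, and $\C/G$ is the Calabi-Croke sphere.
Write $p:\C \to S^2$ for the projection.
The torus $\T^2=\C/\Lambda$ is a ramified cover of~$S^2$ of degree three, whose deck group is generated by $\rho(z)=\omega z$. \\

Fix a metric~$g$ as in Theorem~\ref{theo:main}.
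Its pull-back to $\C \setminus V$ has derivative bounded by~$\frac12$.
Hence, it extends to a $G$-invariant Lipschitz metric on~$\C$, still written~$g$, such that
\begin{equation} \label{eq:g}
|\xi|^2 \leq 2 \, g_z(\xi,\xi)
\quad \text{and} \quad
g_{z'}(\xi,\xi) \leq g_z(\xi,\xi) + \tfrac12 \, |z'-z| \, |\xi|^2
\end{equation}
for all $z,z',\xi \in \C$.
Unless they are called Euclidean, lengths and areas on $\C$, $\T^2$ and~$S^2$ refer to~$g$, and so do masses.

The \emph{systole} $\sys(\T^2)$ is the infimal length of a piecewise smooth noncontractible loop.
A segment from~$0$ to~$1-\omega$ closes up on the torus and has length less than $\sqrt{3/2} \cdot \sqrt3$, so
\begin{equation} \label{eq:short}
\sys(\T^2) < \tfrac{3}{\sqrt2}.
\end{equation}

\section{Shrinking arcs by homotheties} \label{sec:hom}

All arcs are piecewise smooth maps from $[0,1]$ to~$\C$, possibly constant.

\begin{definition}
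An arc~$\sigma$ \emph{turns around} $a \in V$ if $\sigma(1)=R(\sigma(0))$, where $R=R_a$ or $R=R_a^{-1}$.
In this case, for $0 \leq t \leq 1$, the \emph{cone} $C_a^t(\sigma)$ is the two-chain of~$S^2$ given by
$$
[0,t] \times [0,1] \ni (r,s) \longmapsto p\big(a+r(\sigma(s)-a)\big).
$$
\end{definition}

The cone vanishes for $t=0$ and is continuous in~$t$ for the mass norm.
Its two radial sides differ by~$R$ in the plane, so they cancel on the sphere.
Therefore, $\partial C_a^t(\sigma)$ is the cycle defined by the loop $p(a+t(\sigma-a))$.

\begin{lemma} \label{lem:hom}
Let $\sigma$ be an arc of Euclidean length less than~$3$ which turns around~$a$.
Then, for $0 \leq t \leq 1$,
$$
\M(\partial C_a^t(\sigma)) \leq \length(\sigma).
$$
\end{lemma}

\begin{proof}
Every point~$z$ of~$\sigma$ satisfies
$$
\sqrt3 \, |z-a| = |z-R(z)| \leq |z-\sigma(1)| + |\sigma(0)-z| < 3.
$$
Thus, $|z-a|<2$, and the homothety $h(z)=a+t(z-a)$ moves~$z$ by at most $2(1-t)$.
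From~\eqref{eq:g}, we get
$$
g_{h(z)}(t\xi,t\xi) \leq t^2 \big( g_z(\xi,\xi) + (1-t) |\xi|^2 \big) \leq t^2 (3-2t) \, g_z(\xi,\xi).
$$
As $t^2(3-2t) \leq 1$, the arc $h \circ \sigma$ is not longer than~$\sigma$.
The mass of its projection is at most its length.
\end{proof}

\section{From a loop on the torus to a sweep-out of the sphere} \label{sec:sys}

\begin{proposition} \label{prop:sys}
We have $\dias_{\ZZ}(S^2) \leq \sys(\T^2)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a piecewise smooth noncontractible loop of~$\T^2$ of length less than~$\frac{3}{\sqrt2}$.
By~\eqref{eq:short}, it suffices to find a sweep-out whose cycles have mass at most $\length(\gamma)$.
By~\eqref{eq:g}, the Euclidean length of~$\gamma$ is less than~$3$, so its homotopy class $\lambda \in \Lambda$ has modulus~$\sqrt3$.

\medskip

\noindent\emph{Cutting the loop.}
The classes $\lambda$ and~$\omega\lambda$ are linearly independent over~$\R$, so the loops $\gamma$ and~$\rho(\gamma)$ intersect.
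That is, $\gamma$ passes through both $x$ and~$\rho(x)$ for some $x \in \T^2$.
Take $x$ as basepoint and lift~$\gamma$ to an arc from~$u$ to~$u+\lambda$.
This arc contains a point~$v$ of the coset $\omega u+\Lambda = \omega(u+\lambda)+\Lambda$.
Hence,
$$
v = R_a(u) = R_b(u+\lambda)
$$
for some $a,b \in V$.
Subtracting gives $(1-\omega)(a-b)=\omega\lambda$, so $|a-b|=1$.

Let $\sigma$ be the part of the lift from~$u$ to~$v$.
Let $\tau$ be the image under~$R_b$ of the remaining part, run backward from $u+\lambda$ to~$v$.
Then
\begin{equation} \label{eq:ends}
\tau(0) = \sigma(1) = R_a(\sigma(0))
\quad \text{and} \quad
\tau(1) = R_b(\tau(0)).
\end{equation}
The map $R_b R_a$ has linear part~$\omega^2$, so it equals~$R_c^{-1}$ for some $c \in V$.
Thus, $\sigma$ turns around~$a$, $\tau$ turns around~$b$, and their concatenation $\sigma * \tau$ turns around~$c$.
Moreover, $\sigma*\tau$ has the same length as~$\gamma$, both for~$g$ and for the Euclidean metric.

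\medskip

\noindent\emph{The family of cycles.}
Since $p(\sigma*\tau)=p(\sigma)+p(\tau)$ as one-cycles, the chain
$$
\Sigma = C_a^1(\sigma) + C_b^1(\tau) - C_c^1(\sigma*\tau)
$$
has no boundary.
So $\Sigma = d \, [S^2]$ for some integer~$d$.
The two-chains
$$
A_t =
\begin{cases}
C_a^t(\sigma) + C_b^t(\tau) & \text{for } 0 \leq t \leq 1, \\
\Sigma + C_c^{2-t}(\sigma*\tau) & \text{for } 1 \leq t \leq 2
\end{cases}
$$
form a continuous path from~$0$ to~$\Sigma$.
On both intervals, Lemma~\ref{lem:hom} yields
$$
\M(\partial A_t) \leq \length(\sigma)+\length(\tau) = \length(\gamma).
$$
By Section~\ref{sec:dias}, it only remains to show that $d=1$.

\medskip

\noindent\emph{The degree.}
Integrating the area form of~$g_0$ over~$\Sigma$, we see that $\frac{\sqrt3}{2} \, d$ is the sum of the signed Euclidean areas of the first two cones minus that of the third.
Keep $a$, $b$,~$c$ fixed.
The conditions~\eqref{eq:ends} are affine in~$(\sigma,\tau)$, and every pair satisfying them defines an integer~$d$ as above.
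The signed areas vary continuously under linear interpolation between two such pairs, so $d$ does not depend on the pair.

We may therefore take for~$\sigma$ the constant arc at~$a$, and for~$\tau$ the segment from~$a$ to $a'=R_b(a)=R_c^{-1}(a)$.
The first cone vanishes.
The second comes from the triangle $baa'$, which has two unit sides meeting at~$b$ with angle~$\frac{2\pi}{3}$, and signed area~$\frac{\sqrt3}{4}$.
The third comes from its mirror image~$caa'$, of signed area~$-\frac{\sqrt3}{4}$.
Hence, $d=1$.
\end{proof}

\section{The diastolic inequality and its equality case} \label{sec:proof}

C.~Loewner's inequality, \cf~\cite{katz}, states that
\begin{equation} \label{eq:loew}
\area(\T^2) \geq \frac{\sqrt3}{2} \, \sys(\T^2)^2
\end{equation}
for every Riemannian two-torus, and that equality forces the torus to be homothetic to the Euclidean torus~$\C/\Lambda$.

\begin{remark}
The classical proof covers Lipschitz metrics such as ours.
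Indeed, H\"older metrics admit $C^1$ isothermal coordinates~\cite{chern}, so the torus is isometric to $(\C/L,f^2|dz|^2)$ with $f$ positive and continuous.
Normalize the lattice~$L$ so that $1$ is a shortest nonzero vector.
Its covolume~$H$ is then at least~$\frac{\sqrt3}{2}$, with equality only for $L=V$.
Averaging over the horizontal loops and using the Cauchy-Schwarz inequality, we get
$$
H \, \sys(\T^2) \leq \int_{\C/L} f \leq \sqrt{H \, \area(\T^2)}.
$$
This gives~\eqref{eq:loew}, with equality only if $f$ is constant and $L=V$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By~\eqref{eq:loew} and Proposition~\ref{prop:sys},
$$
\area(S^2) = \frac13 \, \area(\T^2) \geq \frac{1}{2\sqrt3} \, \sys(\T^2)^2 \geq \frac{1}{2\sqrt3} \, \dias_{\ZZ}(S^2)^2.
$$
If equality holds, then $(\T^2,g)$ is homothetic to the Euclidean torus~$\C/\Lambda$.
The map~$\rho$ is an orientation-preserving isometry of order three with a fixed point.
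Taking this point as the origin of the flat torus, $\rho$ becomes the multiplication by~$\omega^{\pm1}$.
The quotient $(S^2,g)$ is thus homothetic to $\C/G=(S^2,g_0)$.

Conversely, \eqref{eq:main} is scale invariant, and it is an equality for~$g_0$ because $\dias_{\ZZ}(S^2,g_0)=\sqrt3$, \cf~Lemma~\ref{lem:g0} below.
\end{proof}

\section{The diastole of the Calabi-Croke sphere} \label{sec:g0}

The following value is stated in both~\cite{bal} and~\cite{sab10}.
For completeness, we derive it from the theorem of J.~Pitts~\cite[p.~468]{pit74} and E.~Calabi and J.~Cao~\cite{CC92} that $\scg \leq \dias_{\ZZ}$ on every smooth Riemannian two-sphere.
Neither~\eqref{eq:main} nor its rigidity depends on this theorem.

\begin{lemma} \label{lem:g0}
We have $\dias_{\ZZ}(S^2,g_0)=\sqrt3$.
\end{lemma}

\begin{proof}
The upper bound is Proposition~\ref{prop:sys} for $g=g_0$.
In polar coordinates around a vertex, $g_0=dr^2+\frac{r^2}{9} \, d\theta^2$ for $r<\frac{\sqrt3}{2}$ and $\theta \in \R/2\pi\Z$.
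Given $0<\varepsilon<\frac{1}{10}$, take a smooth function~$\varphi$ with values in $[\frac13,1]$, equal to~$\frac13$ near~$0$ and to~$1$ on $[\varepsilon,\infty)$.
Replacing $dr^2$ with $\varphi(r)^2 dr^2$ on the three caps $\{r \leq \varepsilon\}$ produces a smooth metric $g_\varepsilon \leq g_0$ on the sphere.

Consider a nontrivial closed geodesic of~$g_\varepsilon$.
If it avoids the caps, it lifts to a Euclidean segment closed up by an element of~$G$ which preserves its direction.
This element is a translation, so the length is at least~$\sqrt3$.
If the geodesic meets a cap, it must leave the disk $\{r<\frac{\sqrt3}{2}\}$ around that cap.
Indeed, the circles of constant~$r$ are strictly convex, so $r$ has no local maximum along a geodesic.
The length is then at least $\sqrt3-2\varepsilon$.
Therefore,
$$
\dias_{\ZZ}(S^2,g_0) \geq \dias_{\ZZ}(S^2,g_\varepsilon) \geq \scg(S^2,g_\varepsilon) \geq \sqrt3-2\varepsilon,
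$$
and we let $\varepsilon$ tend to zero.
\end{proof}

\end{document}
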